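\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spd}{sp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tK}{\widetilde{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Lipschitz Maps of Carpets and Sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a standard Sierpi\'nski carpet, the Menger sponge, or a standard Menger compactum of any dimension. We prove that every Lipschitz map from a subset of $X$ to $X$ splits into boundedly many bi-Lipschitz pieces and a remainder with small image. This is the conclusion of the theorems of David and Jones, on spaces that have neither a manifold structure nor a differentiable structure. We also prove a rigidity statement with no Euclidean counterpart: outside a set whose image is null, the map is made of countably many similarities. No injectivity is assumed. The proof replaces degree theory by an extremal problem for the flux of maximally stretched lines.
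\end{abstract}

\tableofcontents

\section{Introduction}

For which spaces must a Lipschitz map with a large image be bi-Lipschitz on a large set? The question runs through the book of David and Semmes \cite{DS97} on self-similar geometry. The answer is positive for maps defined on Euclidean cubes, by work of G.~David \cite{Da88}, Jones \cite{Jo88} and Schul \cite{Sc09}, and for maps between Carnot groups, by work of Meyerson \cite{Me13}. G.~C.~David \cite{GCD16}, building on \cite{Da88,Se00}, proved it for maps between Ahlfors regular, linearly locally contractible manifolds of the same dimensions, under a hypothesis on the weak tangents of the target.

Away from manifolds the answer can be negative, even for maps from a space to itself. David and Semmes gave a counterexample on a Cantor set \cite[Proposition 14.5]{DS97}. Laakso gave one on a space with a Poincar\'e inequality (see \cite[Section 8]{GCD16}), so an abundance of curves is not enough.

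This paper settles the question for self-maps of the classical carpets and sponges. Fix an odd integer $m\geq3$ and integers $1\leq k\leq d-1$. Divide $[0,1]^d$ into $m^d$ equal cubes, keep those that are in the middle position in at most $k$ coordinates, and iterate. Call the limit set $X=X_{d,k}$. The sets $X_{2,1}$ are the standard Sierpi\'nski carpets, and $X_{3,1}$ with $m=3$ is the Menger sponge. Let $s$ be the Hausdorff dimension of $X$, and let $\mu$ be $s$-dimensional Hausdorff measure, normalized so that $\mu(X)=1$. A \emph{lattice similarity} is a map
$$ x\mapsto m^aAx+b, $$
where $a\in\Z$, $A$ is a signed permutation matrix, and $b\in\Z[1/m]^d$.

\begin{thm}\label{main}
Let $E\subseteq X$ be a Borel set, let $f:E\to X$ be $L$-Lipschitz, and let $\epsilon>0$. There are compact sets $E_1,\dots,E_l\subseteq E$ such that each $f|_{E_i}$ is $\Lambda$-bi-Lipschitz and
$$ \mu\Big(f\Big(E\setminus\bigcup_{i=1}^lE_i\Big)\Big)<\epsilon. $$
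The numbers $l$ and $\Lambda$ depend only on $\epsilon$, $L$ and $X$. Moreover, each $E_i$ is a countable union of sets on each of which $f$ agrees with a lattice similarity.
\end{thm}

Rademacher's theorem fails on these spaces for real-valued functions; see \cite{GCD15}. For maps into $X$, a strong form of it holds wherever the map does not collapse the measure.

\begin{cor}\label{rademacher}
Let $E\subseteq X$ be a Borel set and $f:E\to X$ a Lipschitz map. There is a set $E_0\subseteq E$ with $\mu(f(E_0))=0$ and the following property. For each $x\in E\setminus E_0$ there is a lattice similarity $T$ with $f(x)=T(x)$ and
$$ |f(y)-T(y)|=o(|y-x|)\qquad\text{as } y\to x,\ y\in E. $$
\end{cor}

\subsection{Definitions}\label{definitions}

We write $|\cdot|$ for the $\ell^1$ norm and use it for all distances. Put $c=(m-1)/2$, and for $j\geq1$ let
$$ G_j=\Big\{t\in\R:\ m^{j-1}t\in\Big(\frac cm,\frac{c+1}m\Big)+\Z\Big\}. $$
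A point of $\partial G_j$ is said to have \emph{level} $j$. It lies in $m^{-j}\Z\setminus m^{1-j}\Z$, so a number has at most one level. If $t\in G_j$, then the $j$th digit of $t$ in base $m$ is $c$. Every $t$ has an expansion in which the digit $c$ occurs in position $j$ only when $t\in G_j$. Note that $1/2\in G_j$ for all $j$.

For all $d,k\geq0$, let $\tX_{d,k}$ be the set of $x\in\R^d$ that have, for every $j$, at most $k$ coordinates in $G_j$. Then $X_{d,k}=\tX_{d,k}\cap[0,1]^d$. The set $\tX=\tX_{d,k}$ is invariant under integer translations and signed permutations, and $m\tX\subseteq\tX$. We extend $\mu$ periodically to $\tX$. Let $N_{d,k}$ be the number of vectors in $\{0,\dots,m-1\}^d$ with at most $k$ entries equal to $c$, so that
\begin{equation}\label{counts}
N_{d,k}\geq(m-1)N_{d-1,k}.
\end{equation}

A \emph{cell} of level $n\geq0$ is a set $m^{-n}(z+X)$, $z\in\Z^d$, that is contained in $\tX$. Such a set is a cell exactly when the interior of its cube $m^{-n}(z+[0,1]^d)$ meets $\tX$. A cell of level $n$ has measure $N_{d,k}^{-n}$, and the boundary of its cube is $\mu$-null. We use the words parent, child and ancestor in the usual way. Two cells of the same level \emph{touch} if they intersect; in particular a cell touches itself. A \emph{lattice isometry} is a lattice similarity of ratio $1$.

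Finally, put
$$ C=X_{1,0},\qquad K=X_{d-1,k-1},\qquad \tK=\tX_{d-1,k-1},\qquad N'=N_{d-1,k-1}. $$
Let $\kappa$ be the natural periodic measure on $\tK$, with $\kappa(K)=1$. The set $\tK$ parametrizes the lines in $\tX$ parallel to $e_1$:
\begin{equation}\label{lines}
\R\times\tK\subseteq\tX,\qquad \{y:(1/2,y)\in\tX\}=\tK.
\end{equation}
If $k=1$, then $K=C^{d-1}$. If $k\geq2$, then $K$ is itself one of the spaces in Theorem \ref{main}, which allows induction on $k$.

\subsection{Background and method}

The closest earlier rigidity theorem is due to Bonk and Merenkov \cite{BM13}. They proved that every quasisymmetric self-homeomorphism of the $1/3$-carpet is an isometry. See \cite{MS26,WW26} for recent work on quasiregular and quasisymmetric maps of carpets. The proof in \cite{BM13} rests on planar conformal modulus and on the preservation of peripheral circles. Neither is available for a Lipschitz map, which can fold, collapse and overlap. Lipschitz surjections between totally disconnected self-similar sets are studied in \cite{Ga26} and the papers cited there. Some restriction on the target in Theorem \ref{main} is to be expected. Le Donne, Li and Rajala \cite{LLR17} found maps without bi-Lipschitz pieces on the Heisenberg group, and Li and Schul \cite{LS25} showed that, under a density hypothesis, having such pieces for all metric targets characterizes rectifiability.

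The proof in \cite{GCD16} uses degree theory to show that a limiting map covers a ball, which prevents two sheets of the map from sharing one region of the target. On a carpet we have no such argument. We allow several sheets and count them instead.

In Section \ref{taut} we blow up a map along the segments that it stretches most, and choose a blow-up in which the maximally stretched lines have the largest possible flux. Holes of the target must then face holes of the source, since otherwise further lines could be added. This forces the blow-up to consist of similarities. In Section \ref{stability} we show that $q$ overlapping sheets close to similarities can drift away from them only by creating a $(q+1)$st sheet. The number of sheets is bounded, and in Section \ref{proofmain} a downward induction turns this into a Carleson packing estimate.

Several ingredients are borrowed. Regular maps and their blow-ups come from \cite[Chapter 12]{DS97}. Blowing up at nearly maximal stretch is a familiar device, used for instance in \cite{BuK98}. Maximizing a number of sheets is the idea behind \cite[Theorem 3.4]{BK02}. The use of a stability statement to connect different scales goes back to Preiss \cite{Pr87}, and the last step of the proof is a version of the coding argument of Jones \cite{Jo88}. As in \cite{GCD16}, the constants come from compactness and are not effective.

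\section{The main tools}\label{tools}

\subsection{Speed}

The \emph{speed} $\spd(g)$ of a Lipschitz map $g$ is the least $\lambda$ such that $g$ is $\lambda$-Lipschitz on every segment in its domain that is parallel to a coordinate axis. We call these \emph{axis segments}. A map of speed at most $1$ that fixes the ends of an axis segment fixes the whole segment.

Let $\mathcal V$ be the set of points of $[0,1]^d\cap m^{-1}\Z^d$ other than the corners of the cube.

\begin{lemma}\label{corners}
Let $g:X\to\R^d$ be Lipschitz, with speed at most $1$.
\begin{enumerate}[\normalfont(a)]
\item If $g$ fixes the corners of a possibly degenerate box $B$, and these corners lie in $C^d$, then $g$ fixes $B\cap C^d$.
\item If $g$ fixes the corners of a cell, then it fixes the cell pointwise.
\item If, on each edge of $[0,1]^d$, the map $g$ fixes the two points at distance $1/m$ from the ends, then it fixes $\mathcal V$.
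\end{enumerate}
\end{lemma}
\begin{proof}
Every axis line through a point of $C^d$ lies in $\tX$. So (a) follows by induction on the number of coordinates of the point that are not extreme in $B$. Since $\mathcal V\subseteq C^d$, the same induction proves (c), starting from the points of $\mathcal V$ on the edges. By (a), a map that fixes the corners of a cell fixes the corners of its children. Iteration and continuity give (b).
\end{proof}

\subsection{Regular families and blow-ups}

A \emph{row} is a set $\bigcup_{a\in I}(X+ae_1)$, where $I$ is an interval of integers. We write $Y=X+\Z e_1$ for the infinite row.

\begin{definition}
An \emph{$(L,M)$-regular family} is a finite family $g=(g_\alpha)$ of $L$-Lipschitz maps from rows to $\tX$ with the following property. For every $n\geq0$, each open ball of radius $m^{-n}$ meets the images of at most $M$ cells of level $n$. Cells in the domains of different members count as different cells. The speed of $g$ is the largest speed of a member.
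\end{definition}

The speed of a regular family is positive, since no member is constant on an edge.

A \emph{chart} of level $n$ is a map $\varphi(x)=m^{-n}(z+Ax)$, with $z\in\Z^d$ and $A$ a signed permutation, that takes $X$ onto a cell in the domain of a member of $g$. A family $h=(h_1,\dots,h_p)$ of maps $Y\to\tX$ is a \emph{blow-up} of $g$ if
$$ h_\beta=\lim_{\nu\to\infty}I_\nu\circ\big(m^{n_\nu}\,g\circ\varphi_{\beta,\nu}\big)\qquad\text{locally uniformly}. $$
Here the $I_\nu$ are lattice isometries preserving $\Z^d$, and $\varphi_{\beta,\nu}$ is a chart of level $n_\nu\geq0$ for some member of $g$. We require that, for some $r_\nu\to\infty$, the sets $\varphi_{\beta,\nu}(X+ae_1)$ with $|a|\leq r_\nu$ be cells in the domain of that member, and that all these cells be distinct as $\beta$ and $a$ vary.

A blow-up is again $(L,M)$-regular, and its speed is at most $\spd(g)$. By a diagonal argument, limits of blow-ups and blow-ups of blow-ups are blow-ups of $g$.

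\begin{definition}
A family $g$ \emph{has $q$ sheets with error $\eta$} if there are a cell $R$ of $\tX$, of some level $n$, and lattice isometries $T_1,\dots,T_q$ taking $R$ onto $q$ distinct cells of the domain of $g$, such that $|g\circ T_i-\id|\leq\eta m^{-n}$ on $R$. The sheets are \emph{exact} if $\eta=0$.
\end{definition}

If a blow-up of $g$ contains $q$ copies of the identity of $Y$, then $g$ has $q$ sheets with arbitrarily small error.

\section{Lines of maximal speed}\label{taut}

Let $g$ be a regular family and let $\lambda\geq\spd(g)$. A member $h$ of a blow-up of $g$ is \emph{taut} if
$$ h(t,y)=(\theta(y)+\lambda t,\ \psi(y))\qquad\text{for all } t\in\R,\ y\in K. $$
Because $h$ has speed at most $\lambda$ in the $\ell^1$ norm, it is enough that the first coordinate of $h$ increase at rate $\lambda$ on these lines. By \eqref{lines}, $\psi$ takes values in $\tK$.

A \emph{bundle} is a blow-up $(h_\alpha)$ all of whose members are taut. Its maps $\psi_\alpha:K\to\tK$ form an $(L,M)$-regular family for the space $K$, with speed at most $\lambda$. To see the regularity, note that each line $h_\alpha(\R\times\{y\})$ crosses the hyperplane $x_1=0$. The \emph{flux} of the bundle is the measure
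$$ \pi=\sum_\alpha(\psi_\alpha)_*(\kappa|_K). $$
Let $\sigma=\sigma(g,\lambda)$ be the supremum of $\pi(K)$ over all bundles, or $0$ if there are none.

\begin{lemma}\label{exist}
If $\lambda=\spd(g)$, then $\sigma(g,\lambda)>0$.
\end{lemma}
\begin{proof}
For $1\leq p\leq\infty$, let $\lambda_p$ be the speed of $g$ when the target has the $\ell^p$ norm. Fix $1<p<\infty$. Choose axis segments, and interior points of differentiability on them, at which the derivative has $\ell^p$ norm tending to $\lambda_p$. We may assume that the varying coordinate of each point is not in $\Z[1/m]$.

Along an axis segment the varying coordinate meets $G_j$ for all large $j$. For those $j$, at most $k-1$ of the other coordinates lie in $G_j$. Hence near the chosen point, and at every fine enough level, the segment runs through a long row of cells as one of the lines $\R\times\{y\}$, $y\in K$. Passing to a limit gives a blow-up $h$, a point $y_0\in K$, and a vector $v$ with $\|v\|_p=\lambda_p$ such that $h(t,y_0)=h(0,y_0)+tv$.

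Let $\xi$ be a functional of norm one on $\ell^p$ with $\xi(v)=\lambda_p$. For each $y\in K$, the function $\xi(h(t,y))-\lambda_pt$ is non-increasing. It is bounded, since $|h(t,y)-h(t,y_0)|\leq Ld$. Replace $h$ by a limit of the maps $h(\cdot+ae_1)-w_a$ as $a\to\infty$, with $w_a\in\Z^d$. These functions then become constant, and strict convexity gives
$$ h(t,y)=h(0,y)+tv\qquad\text{for all } y\in K. $$

We claim that $v$ is parallel to an axis. Suppose that $v_1v_2\neq0$, and let
$$ S=\{y\in\R^{d-1}:(1/2,y)+\R v\subseteq\tX\}. $$
This set is closed and periodic, and $mS\subseteq S$ because $m$ is odd. By \eqref{lines}, $S\subseteq\tK$. The point $y=(c/m,1/2,\dots,1/2,0,\dots,0)$, with $k-1$ entries equal to $1/2$, lies in $K$. It is not in $S$, since a small move from $(1/2,y)$ in one of the directions $\pm v$ puts $k+1$ coordinates in $G_1$. So $S$ misses a cell of $K$, of some level $r$.

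Since $mS\subseteq S$, the digits of that cell cannot occur anywhere in the expansion of a point of $S$. Thus $S\cap K$ is covered by $(N'^r-1)^i$ cells of level $ir$, for every $i$. The set $h([0,1]\times K)$ is a bounded part of $(\{1/2\}\times S)+\R v$, so it is covered by $O(m^{ir}(N'^r-1)^i)$ balls of radius $m^{-ir}$. But $[0,1]\times K$ meets $(mN')^{ir}$ cells of level $ir$. For large $i$ this contradicts regularity, and the claim follows.

Consequently $\lambda_p=\|v\|_\infty\leq\lambda_\infty\leq\lambda_p$ for every $p>1$. Letting $p\to1$ shows that $|v|=\lambda_1=\lambda$. After a lattice isometry of the target, $h$ is taut and $\psi_*\kappa$ gives positive mass to $K$.
\end{proof}

We will use two operations on bundles. The first is passage to a limit. If all the maps $\psi_\alpha$ of a sequence of bundles meet a fixed bounded set, then their number is bounded, by regularity. After shifting the domains by integer multiples of $e_1$, a subsequence converges to a bundle. The flux converges weakly, so the mass of a closed set can only increase in the limit.

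The second is \emph{magnification} at a cell $K'$ of $\tK$ of level $n$. Restrict each $h_\alpha$ to the $N'^n$ infinite rows of cells of level $n$ that lie over the cells of $K$. Rescale by $m^n$, and translate $K'$ to $K$. The result is a bundle whose flux gives $K$ the mass $\pi(K')/\kappa(K')$. We are free to discard members whose $\psi$ misses a prescribed bounded set.

\begin{lemma}\label{saturate}
The number $\sigma$ is finite, and every bundle has $\pi\leq\sigma\kappa$. If $\sigma>0$, some bundle has $\pi=\sigma\kappa$ on $K$.
\end{lemma}
\begin{proof}
Discard the members whose $\psi$ misses $K$. By the first operation, the supremum $\sigma$ is finite and, if positive, attained. By the second, $\pi(K')\leq\sigma\kappa(K')$ for every bundle and every cell $K'$, which gives $\pi\leq\sigma\kappa$. A bundle with $\pi(K)=\sigma$ therefore has $\pi=\sigma\kappa$ on $K$.
\end{proof}

We say that a bundle is \emph{saturated} on a set if $\pi=\sigma\kappa$ there.

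For $j\geq1$, let the \emph{wall} $W_j$ be the set of $y\in K$ having an expansion with exactly $k$ digits equal to $c$ in position $j$, and at most $k-1$ in every other position. For such a $y$, one of those $k$ coordinates is not in $G_j$, so it has level $j$. Fix that coordinate and the first $j$ digits of the others, and let the later digits vary with at most $k-1$ equal to $c$ in each position. The resulting points are all in $W_j$. Thus $W_j$ is a finite union of similar copies of $X_{d-2,k-1}$. When $k=1$, it is the set of points of $K$ that have a coordinate of level $j$.

The next lemma is the heart of the proof.

\begin{lemma}\label{walls}
Suppose that $\sigma>0$ and that the bundle $(h_\alpha)$ is saturated on a non-empty relatively open set $V\subseteq\tK$. Then $\lambda=m^a$ for some $a\in\Z$. If $y\in W_j$ and $\psi_\alpha(y)\in V$, then some coordinate of $\psi_\alpha(y)$ has level $j-a$, and $\theta_\alpha(y)\in m^{1-j+a}\Z$.
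\end{lemma}
\begin{proof}
We drop the index $\alpha$. Let $y\in W_j$ with $y'=\psi(y)\in V$. Put $u(t)=\theta(y)+\lambda t$, and let $J$ be the finite set of levels of coordinates of $y'$. We first show that
\begin{equation}\label{inclusion}
u^{-1}\Big(\bigcap_{j'\in J}G_{j'}\Big)\subseteq\overline{G_j},
\end{equation}
where an empty intersection means $\R$. Suppose not. Then there is a compact interval $I$ of positive length, disjoint from $\overline{G_j}$, with $u(I)\subseteq G_{j'}$ for all $j'\in J$. We will construct a bundle with too much flux.

For $n>j$, let $P_n=m^{-n}(z_n+K)$ be given by the first $n$ digits of the expansion of $y$ in the definition of $W_j$. It contains $y$ and is not a cell of $K$. However, since $I$ misses $\overline{G_j}$, the set $I\times P_n$ lies in a row of cells of $Y$ of level $n$. Call this the \emph{extra row}. None of its cells lies over a cell of $K$.

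Write $h^1$ for the first coordinate of $h$. For $z\in P_n$, consider the measure
$$ \omega_z=\lambda\,dt-dh^1(t,z) $$
on $I$. It is non-negative because the speed is at most $\lambda$. Comparison with the taut line through $y$ gives $\omega_z(I)\leq2Ld\,m^{-n}$.

Take a large integer $i$, greater than all elements of $J$. Then choose $n\geq2i$ so large that the following holds for every $z$ within distance $im^{-n}$ of $y'$. For each $j'\leq i$ outside $J$, the points $z$ and $y'$ have the same coordinates in $G_{j'}$; and if $z\in\tK$, then $z\in V$.

The interval $u(I)$ contains at least a constant times $m^i$ intervals $m^{-i}[b,b+1]$, $b\in\Z$. For one of them, say $H$, the average of $\omega_z(u^{-1}H)$ over $z\in P_n$ is $O(m^{-i}m^{-n})$. The average is taken with respect to the natural measure on $P_n$. The midpoint $\tau$ of $H$ lies in $G_{j'}$ for all $j'\in J$ and all $j'>i$. Therefore
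\begin{equation}\label{blocked}
(\tau,z)\in\tX\ \text{ and }\ |z-y'|\leq im^{-n}\qquad\Longrightarrow\qquad z\in V.
\end{equation}

Now rescale by $m^n$. Translate the target by an integer vector so that $\tau$ becomes $1/2$ and $y'$ stays bounded, and let $i\to\infty$ along a subsequence. The extra row, centered at $u^{-1}(\tau)$, gives a limit map $h_0:Y\to\tX$. After rescaling, the average mass of $\omega_z$ on each bounded interval tends to zero. So $h_0$ is taut.

We may assume that, in each bounded set, the unit cells of the rescaled copies of $\tX$ are eventually independent of $i$. Each point $(1/2,\psi_0(z))$, $z\in K$, lies in one of these unit cells $X+(0,w)$, and then $\psi_0(z)\in K+w$. Choose such a $w$ with $(\psi_0)_*\kappa(K+w)>0$. By \eqref{blocked}, for large $i$ the set $K+w$ is the rescaling of a cell of $\tK$ contained in $V$. Hence the magnifications of the original bundle give $K+w$ the mass $\sigma$, and their limit gives it at least that mass. Their rows share no cell with the extra row, so we may add $h_0$ to this limit. The resulting bundle gives $K+w$ more than the mass $\sigma$, contrary to Lemma \ref{saturate}. This proves \eqref{inclusion}.

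Next we show that $J$ has at most one element for a dense set of points $y\in W_j\cap\psi^{-1}(V)$. This is trivial if $d=2$. If $d\geq3$, fix values for two coordinates. A bounded part of the corresponding slice of $\tK$ is covered by $O(N_{d-3,k-1}^n)$ balls of radius $m^{-n}$. A non-empty open subset of $W_j$ meets at least a constant times $N_{d-2,k-1}^n$ cells of $K$ of level $n$. By \eqref{counts} and the regularity of $\psi$, the preimage of the slice is nowhere dense in $W_j$. Only countably many slices are involved, so Baire's theorem gives the assertion.

For such a $y$, the set $J$ is not empty by \eqref{inclusion}, so $J=\{j'\}$. Both $u^{-1}(G_{j'})$ and $G_j$ are periodic, with one interval per period, occupying the fraction $1/m$ of the period. Comparing the lengths of these intervals in \eqref{inclusion} shows that the first period is at most the second. Comparing the complementary intervals gives the opposite inequality. So $u^{-1}(G_{j'})=G_j$, which means that $\lambda=m^{j-j'}$ and $\theta(y)\in m^{1-j'}\Z$.

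The conclusions about $\psi(y)$ and $\theta(y)$ are closed conditions, so they hold on all of $W_j\cap\psi^{-1}(V)$. Finally, some $\psi_\alpha^{-1}(V)$ is a non-empty open subset of $K$ and thus meets some wall. So $\lambda$ is indeed a power of $m$.
\end{proof}

Write $K^\circ=K\cap(0,1)^{d-1}$, which is relatively open in $\tK$.

\begin{prop}\label{sheets}
Let $g$ be a regular family.
\begin{enumerate}[\normalfont(a)]
\item The speed of $g$ is an integer power of $m$.
\item If $\spd(g)\leq1$ and $\sigma(g,1)>q$ for an integer $q\geq0$, then $g$ has $q+1$ sheets with arbitrarily small error. In particular, this holds with $q=0$ if $\spd(g)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from Lemmas \ref{exist}, \ref{saturate} and \ref{walls}, with $V=K^\circ$. The last sentence of (b) follows from the first and Lemma \ref{exist}. We prove the first by induction on $k$, for all $d$, taking $\lambda=1$.

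Among the bundles saturated on $K$, choose one containing the largest number $p$ of copies of the identity. It suffices to show that $p\geq\sigma$. If $p<\sigma$, some other member $h$ has $\psi(U)\subseteq K^\circ$ for a cell $U$ of $K$. Magnification at cells of $K$, and limits of such magnifications, preserve both saturation on $K$ and the $p$ identities. We will use these operations to obtain one more identity from $h$. Members may be precomposed with symmetries of $Y$.

\emph{The case $k=1$.} Index the coordinates of $K$ by $2,\dots,d$. Choose a point $(b_2,\dots,b_d)\in U$ whose coordinates have distinct levels $j_i$, larger than the level of $U$, each $b_i$ being the right end of an interval of $G_{j_i}$. Choose distinct and much larger integers $r_i$. Then $b_i^*=b_i+cm^{-r_i}$ lies in $C$ and has level $r_i$. For $S\subseteq\{2,\dots,d\}$, let $y^S\in U$ have coordinates $b_i^*$ for $i\in S$ and $b_i$ for $i\notin S$.

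By Lemma \ref{walls}, the coordinates of $\psi(y^S)$ have the same $d-1$ distinct levels as those of $y^S$. Relabel the target coordinates so that $\psi_i(y^\emptyset)$ has level $j_i$. All the points $\psi(y^S)$ are very close to $\psi(y^\emptyset)$. It follows that $\psi_i(y^S)=\psi_i(y^\emptyset)$ for $i\notin S$, and that the coordinates with index in $S$ carry the levels $r_i$, $i\in S$, in some order.

Let $i\in S$ have the largest $r_i$. The speed bound gives
$$ |h(0,y^S)-h(0,y^{S\setminus\{i\}})|\leq cm^{-r_i}. $$
Between these two points the coordinate $\psi_i$ moves from a multiple of $m^{-j_i}$ to a point whose level lies in $(j_i,r_i]$. So it moves by at least $cm^{-r_i}$. Thus it moves by exactly this amount, and no other coordinate of $h$ moves. The direction does not depend on $S$, because an interval of $G_{j_i}$ lies on one side of $\psi_i(y^\emptyset)$.

By induction on the size of $S$, the map $h$ agrees with an isometry at all the points $(0,y^S)$. This is a lattice isometry, since $\theta(y^\emptyset)\in\Z[1/m]$ by Lemma \ref{walls}. By Lemma \ref{corners}(a), the agreement extends to $\{0\}\times U'$ for a cell $U'\subseteq U$. By tautness and Lemma \ref{corners}(b), it extends to the infinite row over $U'$, provided $U'$ has a fine enough level. Magnification at $\psi(U')$ gives $p+1$ identities.

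\emph{The case $k\geq2$.} By (a) for the space $K$, the map $\psi|_U$ has speed $m^{-b}$ for some integer $b\geq0$. Apply the induction hypothesis to the rescaling of $m^b\psi|_U$. We obtain charts $\chi_\nu:K\to U$ of levels $n_\nu$ and vectors $w_\nu\in\Z^{d-1}$ such that
$$ m^{n_\nu+b}\,\psi\circ\chi_\nu-w_\nu\to\id\qquad\text{uniformly on } K. $$
Let $y^\circ=(c/m,\dots,c/m)$. Then $\chi_\nu(y^\circ)\in W_{n_\nu+1}$, so by Lemma \ref{walls} its image has a coordinate in $m^{-n_\nu-1}\Z$. If $b\geq1$, then $y^\circ$ is a limit of points with an integer coordinate, which is false. So $b=0$.

For large $\nu$ the set $m^{-n_\nu}(K+w_\nu)$ is a cell of $K$, since $\psi$ takes a value inside its cube. Magnify at these cells and pass to a limit. The rows over $\chi_\nu(K)$ give a taut map with $\psi=\id$. By Lemma \ref{walls}, its function $\theta$ takes an integer value at $y^\circ$. The speed bound makes $\theta$ constant on axis segments in $K$, and hence on $K$. After a shift, this map is the identity by Lemma \ref{corners}(b). Again we have $p+1$ identities, a contradiction.
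\end{proof}

\section{Stability of sheets}\label{stability}

A map of speed $1$ that is close to the identity need not be the identity. For example, it may fold a thin strip along the boundary of $X$ inward. We show that any such motion, away from the corners, has to create a new sheet.

\begin{prop}\label{stable}
For all $L$ and $M$ there is $\varepsilon>0$ with the following property. Let $g_1,\dots,g_q:X\to\tX$ form an $(L,M)$-regular family of speed at most $1$, with $|g_\alpha-\id|\leq\varepsilon$. Then either every $g_\alpha$ fixes $\mathcal V$, or the family has $q+1$ exact sheets.
\end{prop}

We deduce this from a Liouville-type lemma.

\begin{lemma}\label{liouville}
For all $L$ and $M$ there is $\gamma>0$ with the following property. Let $h_1,\dots,h_q:Y\to\tX$ form an $(L,M)$-regular family $h$ of speed at most $1$, with $|h_\alpha-\id|\leq\gamma$ and $\sigma(h,1)\leq q$. Then every $h_\alpha$ is the identity.
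\end{lemma}

The two statements are proved together by induction on $k$. The lemma for $X$ uses the proposition for $K$ when $k\geq2$, and the proposition for $X$ uses the lemma for $X$.

\begin{proof}[Proof of Lemma \ref{liouville}]
Take $\gamma<m^{-d}/10$. If $k\geq2$, take it also smaller than the constant of Proposition \ref{stable} for $K$.

It suffices to treat the case in which all $h_\alpha$ are taut. Indeed, for $y\in K$ the function $h_\alpha^1(t,y)-t$ is bounded and non-increasing. So every limit of the families $h(\cdot+ae_1)-ae_1$, as $a\to\pm\infty$, is taut. Such a limit satisfies the hypotheses, and by the taut case it consists of identities. The monotone function then tends to $0$ at both ends and vanishes. Hence $h$ itself is taut.

Assume now that $h$ is taut. Its flux satisfies $\pi\leq q\kappa$. Suppose that $S\subseteq K$ is a finite union of cells with $\psi_\alpha(S)\subseteq S$ for all $\alpha$. Comparing total masses gives
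\begin{equation}\label{balance}
\sum_\alpha(\psi_\alpha)_*(\kappa|_S)=q\kappa|_S.
\end{equation}
In particular $\sigma(h,1)=q$, and $h$ is saturated on $S$. Integrating against \eqref{balance} shows that a continuous function on $S$ that is not increased by any $\psi_\alpha$ is preserved by all of them.

We will prove that $h_\alpha(0,y)=(0,y)$ for all $y\in K$. By tautness and Lemma \ref{corners}(b), this is enough.

\emph{The case $k=1$.} For $2\leq i\leq d$, put $a_i=(c+1)m^{-i}$ and $B_i=C\cap[a_i,1-a_i]$. Gaps of length $m^{-i}>\gamma$ separate $B_i$ from the rest of $C+\Z$. So $B=\prod B_i$ is relatively open in $\tK$ and is mapped into itself by every $\psi_\alpha$. Thus $h$ is saturated on $B$. The coordinates of a corner $y$ of $B$ have the distinct levels $2,\dots,d$. By Lemma \ref{walls}, $h_\alpha(0,y)\in m^{-d}\Z^d$, and so $h_\alpha(0,y)=(0,y)$. By Lemma \ref{corners}(a), this holds on all of $B$.

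For $I\subseteq\{2,\dots,d\}$, let $B^I$ be the product in which $B_i$ is replaced by $C$ for $i\in I$. We prove the identity on $B^I$ by induction on the size of $I$. Take $y\in B^I$ and $i\in I$. Let $y^*$ be obtained from $y$ by replacing $y_i$ with the nearest point of $B_i$. By induction and the speed bound,
\begin{equation}\label{inward}
|h_\alpha(0,y)-(0,y^*)|\leq|y_i-y_i^*|.
\end{equation}
So $\psi_\alpha$ either fixes the $i$th coordinate or moves it slightly toward $1/2$. The coordinates outside $I$ stay in their sets $B_i$. Hence $\psi_\alpha(B^I)\subseteq B^I$, and \eqref{balance} shows that $|y_i-1/2|$ is preserved. The $i$th coordinate is therefore fixed, and \eqref{inward} gives $h_\alpha(0,y)=(0,y)$.

\emph{The case $k\geq2$.} The family $(\psi_\alpha)$ cannot have $q+1$ exact sheets, because $\pi\leq q\kappa$. By Proposition \ref{stable} for $K$ and Lemma \ref{corners}(b), each $\psi_\alpha$ fixes every cell of $K$ of level $1$ that contains no corner of the cube. In a corner cell $P$, it fixes all corners of $P$ except possibly the corner of the cube. Say that $P$ is the cell at the origin.

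For a sign vector $\xi\neq(-1,\dots,-1)$, let $p_\xi$ be the corner of $P$ that maximizes the inner product with $\xi$. Any corner $y$ of a cell in $P$ is joined to $p_\xi$ by a path of axis segments in $K$ of length $\xi\cdot(p_\xi-y)$. To see this, move monotonically to the $\xi$-corner of the cell, then to that of its parent, and so on. Hence
$$ \xi\cdot(p_\xi-\psi_\alpha(y))\leq|p_\xi-\psi_\alpha(y)|\leq\xi\cdot(p_\xi-y). $$
By continuity, $\xi\cdot(\psi_\alpha(y)-y)\geq0$ on $P$. Add the inequalities for $\xi=(1,\dots,1)$ and for a vector $\xi$ with a single entry $+1$. This shows that $\psi_\alpha$ does not decrease any coordinate on $P$.

Thus $\psi_\alpha$ moves each coordinate, if at all, slightly toward $1/2$, and $\psi_\alpha(K)\subseteq K$. By \eqref{balance}, $\psi_\alpha=\id$. As in the proof of Proposition \ref{sheets}, $\theta_\alpha$ is then constant, and it is an integer by Lemma \ref{walls} applied at $y^\circ\in W_1$. So $\theta_\alpha=0$.
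\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
If $\varepsilon<1$, regularity forces $q\leq M$. We find a constant $\varepsilon_q$ for each $q$ by downward induction, the statement being vacuous for $q>M$.

Suppose that $\varepsilon_{q+1}$ has been found. Then an $(L,M)$-regular family of speed at most $1$ that has $q+1$ sheets with error $\varepsilon_{q+1}$ has $q+1$ exact sheets. Indeed, apply the case $q+1$ to the rescaled sheets. In the first alternative, use Lemma \ref{corners}(b) on a cell of level $1$ whose corners all lie in $\mathcal V$.

We claim that there is an integer $r$ with the following property. Suppose that $q$ maps on the row $\bigcup_{|a|\leq r}(X+ae_1)$ form an $(L,M)$-regular family of speed at most $1$, are within $\gamma$ of the identity, and do not have $q+1$ exact sheets. Then they are within $\gamma/m$ of the identity on $X$.

Otherwise, letting $r\to\infty$ gives a limit family $h$ on $Y$ that is within $\gamma$ of the identity but does not consist of identities. By Lemma \ref{liouville}, $\sigma(h,1)>q$. By Proposition \ref{sheets}, $h$ has $q+1$ sheets with error $\varepsilon_{q+1}/2$. The approximating families then have $q+1$ sheets with error $\varepsilon_{q+1}$, and so $q+1$ exact sheets. This contradiction proves the claim.

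Choose $n_0$ with $2rm^{-n_0}<1/m$, and put $\varepsilon_q=\gamma m^{-n_0}$. Suppose that $g$ does not have $q+1$ exact sheets, and fix an edge of the cube. For $n\geq n_0$, let $\rho_n=r\sum_{n_0\leq i<n}m^{-i}<1/m$. By the claim and induction on $n$, we have $|g_\alpha-\id|\leq\gamma m^{-n}$ on each cell of level $n$ along this edge that is at distance at least $\rho_n$ from both ends. Hence $g_\alpha$ fixes the two points of the edge at distance $1/m$ from its ends. Lemma \ref{corners}(c) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We may assume that $L\geq1$. It suffices to prove the following statement: if $\mu(f(E))\geq\epsilon$, then $E$ contains one compact set $E_1$ as in the theorem, with $\mu(E_1)$ bounded below in terms of $\epsilon$, $L$ and $X$. We can then repeat with $E\setminus E_1$, and the process ends after boundedly many steps.

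\subsection{Reduction to regular maps}

\begin{lemma}\label{reduction}
If $\mu(f(E))\geq\epsilon$, there is a compact set $E'\subseteq E$ with $\mu(E')\geq\delta$ and the following property. For every $n\geq0$, each open ball of radius $m^{-n}$ meets $f(E'\cap Q)$ for at most $M$ cells $Q$ of level $n$. Here $\delta>0$ and $M$ depend only on $\epsilon$, $L$ and $X$.
\end{lemma}
\begin{proof}
Let $\nu=f_*(\mu|_E)$. By the weak-type maximal inequality, there is a constant $A$ such that $\nu(B(y,r))\leq Ar^s$ for all $r>0$ and all $y\in X$ outside a set of measure at most $\epsilon/2$. Remove the preimage of that set from $E$. What remains has measure at least $4\delta$, where $\delta=\epsilon/(8L^s)$. Next remove all cells $Q$ with $\mu(E\cap Q)<2\delta\mu(Q)$, which costs at most $2\delta$. Take for $E'$ a compact subset of the rest with measure at least $\delta$.

Suppose that $p$ of the sets $f(E'\cap Q)$ meet a ball of radius $m^{-n}$, and let $y\in f(E')$ lie in that ball. Then
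$$ 2\delta p\,m^{-ns}\leq\nu\big(B(y,(3+Ld)m^{-n})\big)\leq A(3+Ld)^sm^{-ns}, $$
which bounds $p$.
\end{proof}

Extend $f|_{E'}$ to an $L_1$-Lipschitz map $F:\R^d\to\R^d$, with $L_1=dL$. From now on we consider the class of all \emph{pairs} $(E',F)$ in which $E'\subseteq X$ is compact, $F$ is $L_1$-Lipschitz, $F(E')\subseteq X$, and the multiplicity bound of Lemma \ref{reduction} holds with the constant $M$. A cell of $X$ is \emph{live} if it meets $E'$, and \emph{dead} otherwise.

\subsection{Sparse families}

A family $\mathcal B$ of cells, assigned to each pair, is \emph{sparse} if $\sum_{Q\in\mathcal B}\mu(Q)$ is bounded uniformly over all pairs. Finite unions of sparse families are sparse. If $\mathcal B$ is sparse, then so are the following families.
\begin{enumerate}[(S1)]
\item For fixed $J$, the cells $Q$, of any level $n$, that lie within distance $Jm^{-n}$ of a member of $\mathcal B$ whose level differs from $n$ by at most $J$.
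\item The cells $Q$ that meet the boundary of the cube of a member of $\mathcal B$ whose level is at most that of $Q$.
\end{enumerate}
For (S2), note that $O(N_{d-1,k}^i)$ cells of level $n+i$ meet the boundary of a cube of level $n$, and use \eqref{counts} to sum over $i$.

Call a cell $Q$ of level $n$ \emph{$J$-full} if all cells of level $n+J$ inside the cells of $X$ touching $Q$ are live. The maximal dead cells have total measure at most $1$. So, by (S1) and (S2), the live cells that are not $J$-full are sparse.

Let $\mathcal G$ be the compact metric space of $L_1$-Lipschitz maps $X\to\R^d$, taken modulo integer translations, with the uniform distance. A cell $Q=m^{-n}(z+X)$ defines an element
$$ F_Q(x)=m^nF(m^{-n}(z+x)) $$
of $\mathcal G$. Let $\mathcal N$ be the set of $g\in\mathcal G$ such that, for every $\eta>0$, the family of live cells with $\dist(F_Q,g)<\eta$ is \emph{not} sparse. This set is closed. By compactness, the live cells with $\dist(F_Q,\mathcal N)\geq\eta$ are sparse, for each $\eta>0$.

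Call a live cell \emph{$J$-bad} if it is not $J$-full or if $\dist(F_Q,\mathcal N)\geq1/J$. For each $J$, the $J$-bad cells are sparse.

Suppose that we rescale $F$ on finitely many distinct $J$-full cells of the same level, with a common integer translation of the target, and take a limit as $J\to\infty$. The pair may vary along the sequence. The limit is an $(L_1,M)$-regular family, because $E'$ becomes dense in each subcell. In particular, every element of $\mathcal N$ is regular.

Call a map \emph{aligned} if it has the form $x\mapsto\lambda Ax+b$, where $\lambda$ is a power of $m$, $A$ is a signed permutation, and $b\in\min(\lambda,1)\Z^d$.

\begin{prop}\label{carleson}
Every element of $\mathcal N$ is aligned.
\end{prop}
\begin{proof}
Suppose not. By Proposition \ref{sheets}(a), the elements of $\mathcal N$ that are not aligned have a largest speed $\lambda$, and it is a power of $m$. This number depends only on the class of pairs.

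Put $F'=F/\lambda$. Then $F'(E')\subseteq X/\lambda\subseteq\tX$. The limits of rescalings of $F'$ described above are regular families, with constants depending also on $\lambda$. Let $\varepsilon<1/10$ be given by Proposition \ref{stable} for those constants. If such a limit takes a value inside the cube of a cell, then, far enough along the sequence, that cell is the rescaling of a cell of $\tX$. We use this without further mention.

For a cell $R$ of $\tX$ of level $n$, let $R^*$ be the union of the cells of $\tX$ touching $R$. A lattice isometry $T$ is \emph{flat at $R$} if it preserves $m^{-n}\Z^d$, the cell $T(R)$ is live, $T(R^*)\subseteq X$, and
$$ |F'\circ T-\id|\leq\varepsilon m^{-n}\quad\text{on } R^*. $$
The cell $T(R)$ determines both $T$ and $R$, since $F'$ is close to $T^{-1}$ on it. Let $\#(R)$ be the number of isometries flat at $R$. By the multiplicity bound, $\#(R)\leq M'$ for a uniform constant $M'$. All cells with $\#(R)>0$ lie in a fixed bounded set.

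There is an \emph{exit} at $R$ if some $T$ is flat at $R$ but not at some child of $R$. There is an \emph{entry} at $R$ if some $T$ is flat at $R$ but not at its parent. Let $\mathcal E_q$ and $\mathcal A_q$ be the families of cells with $\#(R)\geq q$ at which there is, respectively, an exit or an entry.

If $\mathcal E_q$ is sparse, then so is $\mathcal A_q$. To see this, follow a nested chain of cells. After a member of $\mathcal A_q$, no flat isometry is lost until the chain passes through a member of $\mathcal E_q$. Meanwhile, each further entry increases $\#(R)$. So the chain has at most $M'(1+e)$ members of $\mathcal A_q$, where $e$ is its number of members of $\mathcal E_q$. Integration with respect to $\mu$ gives the assertion.

\begin{claim}\label{creation}
For each $q\geq1$ there is $J$ with the following property. Suppose that there is an exit at a cell $R$ of level $n$, with $\#(R)=q$. Suppose also that, for each $T$ flat at $R$, no cell of level $n$ in $T(R^*)$ is $J$-bad. Then some member of $\mathcal A_{q+1}$, of level between $n$ and $n+J$, lies within distance $Jm^{-n}$ of $R$.
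\end{claim}
\begin{proof}[Proof of Claim \ref{creation}]
Take counterexamples with $J\to\infty$, and let $T_1,\dots,T_q$ be the isometries flat at $R$. Rescale so that $R$ becomes $X$. Along a subsequence, $R^*$ becomes a fixed union $P$ of unit cells, and the rescaled maps $F'\circ T_\alpha$ converge to Lipschitz maps $g_\alpha:P\to\tX$ with $|g_\alpha-\id|\leq\varepsilon$.

On each unit cell of $P$, these $q$ maps form a regular family. Up to isometries, each is $1/\lambda$ times an element of $\mathcal N$. If that element is not aligned, its speed is at most $\lambda$. If it is aligned, its ratio is $\lambda$, because $g_\alpha$ is close to the identity. So the speed of the family is at most $1$, and Proposition \ref{stable} applies on each unit cell.

Suppose first that on some unit cell the family has $q+1$ exact sheets over a cell $\widehat R$. Choose a cell $R_1\subseteq\widehat R$, two levels finer, with $R_1^*\subseteq\widehat R$. Far along the sequence, $q+1$ distinct isometries are flat at the cell corresponding to $R_1$. They take it into the union of just $q$ cells of level $n$. So they cannot all be flat at its ancestor of level $n$, where they would have $q+1$ distinct image cells. Going up through the ancestors, the last cell before one of them fails to be flat belongs to $\mathcal A_{q+1}$. This contradicts the choice of the sequence.

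Hence, on each unit cell of $P$, every $g_\alpha$ fixes the corresponding translate of $\mathcal V$. We show that it also fixes the corners of $X$.

Each corner $v$ of $R$ is the common end of two collinear edges of cells of level $n$ in $\tX$. This is clear if $v\in\Z^d$. Otherwise, let $i\leq n$ be least with $v\in m^{-i}\Z^d$. In the rescaled ancestor of $R$ of level $i-1$, the point $v$ belongs to $\mathcal V$, and we use the axis line in the direction of a non-integer coordinate. The two edges lie in $R^*$. After rescaling, each contains a fixed point of $g_\alpha$ in its interior. So the speed bound shows that the corner between them is fixed.

Thus $g_\alpha$ fixes all corners of all cells of level $1$ in $P$ that meet $X$. By Lemma \ref{corners}(b), it is the identity on these cells. Far along the sequence, each $T_\alpha$ is therefore flat at every child of $R$. This contradicts the exit at $R$.
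\end{proof}

The family $\mathcal E_q$ is empty for $q>M'$. Suppose that $\mathcal E_{q+1}$ is sparse, so that $\mathcal A_{q+1}$ is sparse. By Claim \ref{creation}, each $R\in\mathcal E_q\setminus\mathcal E_{q+1}$ either is near a member of $\mathcal A_{q+1}$ in the sense of (S1), or has a flat isometry $T$ for which $T(R)$ touches a $J$-bad cell. Since $T(R)$ determines $R$ and has the same measure, $\mathcal E_q$ is sparse. By downward induction, $\mathcal E_1$ and $\mathcal A_1$ are sparse.

Now let $g\in\mathcal N$ have speed $\lambda$ and not be aligned. Fix $J$. Consider the live cells $Q$, of any level $n$, for which there is an exit or entry of level between $n$ and $n+J$ within distance $Jm^{-n}$ of $F'(Q)$. By the multiplicity bound, each exit or entry accounts for boundedly many such cells, of comparable measure. So these cells are sparse. Since $g\in\mathcal N$, we can find $J$-full cells $Q$ outside this family, with $J\to\infty$ and $F_Q\to g$.

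Along a subsequence, the rescalings of $F'$ on $Q$ converge to a translate of $g/\lambda$. This is a regular map of speed $1$. By Proposition \ref{sheets}(b), it has a sheet with arbitrarily small error. As in the claim, far along the sequence some $T$ is flat at a cell $R_1$, a fixed number of levels finer than $Q$, with $T(R_1)\subseteq Q$.

There are no nearby entries, so $T$ is flat at the ancestor $R_0$ of $R_1$ with $T(R_0)=Q$. There are no nearby exits, so $T$ is flat at all descendants of $R_0$ for $J$ generations. Thus $|F'-T^{-1}|\leq\varepsilon m^{-n-J}$ on $Q$. It follows that $F_Q$ is within $\lambda\varepsilon m^{-J}$ of an aligned map of ratio $\lambda$. There are finitely many such maps in $\mathcal G$, so $g$ is aligned. This contradiction proves the proposition.
\end{proof}

\subsection{Extracting a bi-Lipschitz piece}

By regularity, the ratios of the maps in $\mathcal N$ lie in a fixed interval $[\lambda_0,L_1]$ with $\lambda_0>0$. Distinct aligned maps with ratios in this interval are a definite distance $\eta_0$ apart on $X$. Fix $\eta>0$ with $(m+1)\eta<\eta_0$ and $4m\eta<\lambda_0$.

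Call a live cell $Q$ of level $n$ \emph{tame} if $F_Q$ is within $\eta$ of one of these aligned maps, and \emph{wild} otherwise. By Proposition \ref{carleson}, the wild cells are sparse. A tame cell has an associated lattice similarity $T_Q$, with
$$ |F-T_Q|\leq\eta m^{-n}\quad\text{on } Q. $$
The rescaling of an aligned map to a child is aligned. So, by the choice of $\eta$, a tame child of a tame cell has the same similarity as its parent.

Let $\mathcal B$ consist of the live cells $Q$ that touch a wild cell, together with the tame cells $Q$ that touch a tame cell $Q'$ with $T_{Q'}\neq T_Q$. In the second case there is a wild cell $P$ on one of the two chains from $Q$ and $Q'$ up to their smallest common ancestor. Then $Q$ meets the boundary of the cube of a child of $P$. By (S1) and (S2), $\mathcal B$ is sparse.

Return to the pair given by Lemma \ref{reduction}. Almost every $x\in X$ lies in a unique cell $Q_n(x)$ of each level $n$. By Chebyshev's inequality, there are a uniform constant $J_0$ and a set $E''\subseteq E'$ of such points, with $\mu(E'')\geq\delta/2$, each of which lies in at most $J_0$ members of $\mathcal B$.

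For $x\in E''$, the cells $Q_n(x)$ are eventually all tame, with a single similarity $T$. Hence $f(x)=T(x)$. There are only countably many lattice similarities, so the last assertion of the theorem holds for every subset of $E''$.

Write $Q_n(x)=m^{-n}(z_n(x)+X)$. Choose $a_0,a_1,\ldots\in(\Z/(m+2)\Z)^d$ independently and uniformly at random. Keep a point $x\in E''$ if
$$ z_{n+1}(x)\equiv a_n\pmod{m+2}\qquad\text{whenever } Q_n(x)\in\mathcal B. $$
Each point is kept with probability at least $(m+2)^{-dJ_0}$. So, for some choice, the kept points have measure at least $(m+2)^{-dJ_0}\delta/2$. Let $E_1$ be a compact subset of them with at least half this measure.

Let $x,y\in E_1$ be distinct, and choose $n\geq0$ with $m^{-n-1}<\|x-y\|_\infty\leq m^{-n}$. The vectors $z_{n+1}(x)$ and $z_{n+1}(y)$ are distinct and differ by at most $m+1$ in each coordinate. They are therefore not congruent, and one of the two touching cells $Q_n(x)$, $Q_n(y)$ is not in $\mathcal B$. Both cells are then tame, with the same similarity. Consequently
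$$ |f(x)-f(y)|\geq\lambda_0|x-y|-2\eta m^{-n}\geq\frac{\lambda_0}{2}|x-y|. $$
So $f|_{E_1}$ is bi-Lipschitz with a uniform constant. This completes the proof of Theorem \ref{main}. \qed

\section{Consequences of Theorem \ref{main}}

\begin{proof}[Proof of Corollary \ref{rademacher}]
For each lattice similarity $T$, let $E_T=\{x\in E:f(x)=T(x)\}$. Theorem \ref{main}, with $\epsilon\to0$, shows that $E\setminus\bigcup_TE_T$ has null image. Form $E_0$ by adding to this set, for each $T$, the points of $E_T$ that are not density points of $E_T$. These additional points form a null set, so $f(E_0)$ is null.

If $x$ is a density point of $E_T$, then Ahlfors regularity gives $\dist(y,E_T)=o(|y-x|)$ as $y\to x$ in $X$. The Lipschitz map $f-T$ vanishes on $E_T$, and the corollary follows.
\end{proof}

The theorem also applies to maps into an arbitrary metric space, as long as the image can be mapped back to $X$.

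\begin{cor}
Let $E\subseteq X$ be a Borel set and $Z$ a metric space. Suppose that $f:E\to Z$ and $h:f(E)\to X$ are Lipschitz, and that $\mu(h(f(E)))>0$. Then $f$ is bi-Lipschitz on a set of positive measure. The measure of this set and the bi-Lipschitz constant are controlled by $X$, the two Lipschitz constants and $\mu(h(f(E)))$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to $h\circ f$. On any set where $h\circ f$ is bi-Lipschitz, so is $f$.
\end{proof}

\section{Counterexamples}

We end by showing that neither end of the range $1\leq k\leq d-1$ can be included, and that the countable union in the theorem is needed.

If $k=d$, then $X$ is a cube. The bi-Lipschitz decomposition holds by \cite{Da88,Jo88}, but a non-conformal affine map has no similarity pieces.

If $k=0$ and $m=3$, then $X=C^d$, and even the decomposition fails. The following example is of the kind constructed in \cite[Chapter 14]{DS97}. Divide the digit positions into consecutive blocks whose lengths tend to infinity. In each block, move the first digit vector to the last place and advance the others by one. This defines a Lipschitz, measure-preserving bijection of $X$. By the density theorem, any set of positive measure contains, for arbitrarily late blocks, two points that differ only in the first position of the block. Their images differ only in its last position. So the map is not bi-Lipschitz on that set.

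The number of similarities in Theorem \ref{main} cannot be bounded in terms of $L$ and $\epsilon$. In each cell of level $n$, choose a cell of level $n+2$ that does not meet the boundary of the larger cube. Let $E$ be the union of the chosen cells, and let $f$ reflect each of them in its own center. The Lipschitz constant of $f$ is bounded independently of $n$, and $\mu(f(E))=N_{d,k}^{-2}$. But $f$ uses $N_{d,k}^n$ different similarities on sets of equal measure.

Our argument depends on a thick family of parallel lines that is larger than the family in any oblique direction. It does not decide the corresponding question for the Sierpi\'nski gasket or for carpets with arbitrary patterns of holes.

\begin{thebibliography}{99}

\bibitem{BK02} M.~Bonk and B.~Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. 61 (2002), 81--106.

\bibitem{BM13} M.~Bonk and S.~Merenkov, \emph{Quasisymmetric rigidity of square Sierpi\'nski carpets}, Ann. of Math. 177 (2013), 591--643.

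\bibitem{BuK98} D.~Burago and B.~Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998), 273--282.

\bibitem{Da88} G.~David, \emph{Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface}, Rev. Mat. Iberoam. 4 (1988), 73--114.

\bibitem{DS97} G.~David and S.~Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem{GCD15} G.~C.~David, \emph{Tangents and rectifiability of Ahlfors regular Lipschitz differentiability spaces}, Geom. Funct. Anal. 25 (2015), 553--579.

\bibitem{GCD16} G.~C.~David, \emph{Bi-Lipschitz pieces between manifolds}, Rev. Mat. Iberoam. 32 (2016), 175--218; arXiv:1312.3911.

\bibitem{Ga26} A.~G\'asp\'ar, \emph{Lipschitz surjections between self-similar sets}, arXiv:2608.16471.

\bibitem{Jo88} P.~W.~Jones, \emph{Lipschitz and bi-Lipschitz functions}, Rev. Mat. Iberoam. 4 (1988), 115--121.

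\bibitem{LLR17} E.~Le Donne, S.~Li and T.~Rajala, \emph{Ahlfors-regular distances on the Heisenberg group without biLipschitz pieces}, Proc. Lond. Math. Soc. 115 (2017), 348--380.

\bibitem{LS25} S.~Li and R.~Schul, \emph{Characterizing rectifiability via biLipschitz pieces of Lipschitz mappings on the space}, arXiv:2510.13525.

\bibitem{MS26} S.~Merenkov and L.~Shen, \emph{Quasiregular maps of Sierpi\'nski carpet Julia sets}, arXiv:2601.18109.

\bibitem{Me13} W.~Meyerson, \emph{Lipschitz and bilipschitz maps on Carnot groups}, Pacific J. Math. 263 (2013), 143--170.

\bibitem{Pr87} D.~Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987), 537--643.

\bibitem{Sc09} R.~Schul, \emph{Bi-Lipschitz decomposition of Lipschitz functions into a metric space}, Rev. Mat. Iberoam. 25 (2009), 521--531.

\bibitem{Se00} S.~Semmes, \emph{Measure-preserving quality within mappings}, Rev. Mat. Iberoam. 16 (2000), 363--458.

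\bibitem{WW26} X.~Wang and F.~Wen, \emph{Quasisymmetry of self-similar carpets}, arXiv:2611.13725.

\end{thebibliography}

\end{document}
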